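\documentclass[a4paper,11pt]{article}

\usepackage{amsthm,mathtools,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\gmlu}{\mathrm{GMLU}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mod}{\mathrm{Mod}_n(\tau)}
\newcommand{\Sel}{\mathrm{Sel}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A sharp relation between entropy and\\ first-order description complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We determine the size $C$ of the shortest first-order sentence defining a typical finite structure, for every relational vocabulary that is not unary. If the maximal arity is $m\geq 2$ and $q$ symbols have this arity, then almost all models of size $n$ satisfy $C\sim (2q/m^2)\,n^m/\log n$, and no model requires asymptotically more. We also find the second-order term. This closes the gap between $\Omega(n^m/\log n)$ and $\OO(n^m)$ left by Jaakkola, Kuusisto and Vilander. It also extends their link between Boltzmann entropy and description complexity beyond unary vocabularies. When models are classified by how often each type is realized, the expected values satisfy $H_B=\frac m2\, C\log(C/\log C)+\OO(C)$. The same equation holds for almost all models within each nondegenerate class of entropy at least $n\log^2 n$. Finally, we refine the original unary result so that its error is bounded.
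\end{abstract}

\section{Introduction}

This article concerns the question of how the length of a logical definition depends on the entropy of the object defined. The description complexity of a finite model is the least size of a sentence that singles the model out, up to isomorphism, among the models with the same domain. The Boltzmann entropy of a class of models is the logarithm of its cardinality. Our aim is to give the precise asymptotic relation between the two for first-order logic FO over vocabularies with relations of higher arity.

The starting point is the work of Jaakkola, Kuusisto and Vilander \cite{JKV23}. For a unary vocabulary $\tau$, they classify the models of size $n$ by the number of points realizing each $1$-type, and they measure description complexity in the counting logic GMLU. Their main theorem states that the expected entropy and the expected complexity satisfy
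\begin{equation}\label{eq:old}
\langle H_B\rangle\sim|\tau|\langle C_{\gmlu}\rangle .
\end{equation}
For FO over a vocabulary of maximal arity $m\geq2$, they place the description complexity of a typical model between $\Omega(n^m/\log n)$ and $\OO(n^m)$, and deduce that it outgrows the Boltzmann entropy of isomorphism classes. They record the true order of growth as an open problem, even for graphs \cite[Remark 5.3]{JKV23}; see also the survey of Pikhurko and Verbitsky \cite{PV11}.

We first solve this problem. Let $q$ be the number of $m$-ary symbols in $\tau$. We prove in Theorem \ref{thm:main} that the FO-description complexity of almost every model $\MM$ of size $n$ is
\begin{equation}\label{eq:main}
C(\MM)=\frac{2q\,n^m}{m\,\big(m\log n-2\log\log n+\OO(1)\big)} .
\end{equation}
The same expression gives the expected and the maximal description complexity. For simple graphs the corresponding value is $n^2/(4\log n-4\log\log n+\OO(1))$. The optimal sentences are of an unexpected kind: they must use $n^{m-o(1)}$ variables, far more than there are elements in the model.

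We then turn to entropy. The classification by type counts behind (\ref{eq:old}) makes sense for any vocabulary, and we call its classes census classes. For instance, the graphs with a given number of edges form one census class. Over a unary vocabulary the census classes are the isomorphism classes, but in general they are much larger, and it is their entropy that governs the complexity of individual models. We obtain the following counterpart of (\ref{eq:old}) for all $m\geq 2$ (Corollary \ref{cor:entropy}):
\begin{equation}\label{eq:new}
\langle H_B\rangle=\frac m2\,\langle C\rangle\log\frac{\langle C\rangle}{\log\langle C\rangle}+\OO(\langle C\rangle).
\end{equation}
Moreover, the relation holds class by class (Theorem \ref{thm:census}), so it also covers sparse models, which the expected values do not see. In the last section we return to GMLU and compute the lower-order terms of (\ref{eq:old}). This is a short calculation from the bounds of \cite{JKV23}.

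The later articles \cite{JKVmono,JKV25} treat unary vocabularies. The first gives a monotone connection between class size and description complexity for fragments of GMLU. The second shows that the expected FO-description complexity of a unary model is asymptotically $3n/2^{|\tau|}$. For higher arities, we know of no stated improvement on the bounds of \cite{JKV23}. The closest results concern decompositions of graphs and hypergraphs into complete partite pieces. These go back to Lupanov \cite{Lup56}, and the optimal constants are due to Krapivin, Przybocki, Sanhueza-Matamala and Subercaseaux \cite{KPSS}. Such decompositions can be turned into sentences of the right order of magnitude, but this does not give (\ref{eq:main}). Merely listing an optimal decomposition of a random graph, with one literal and one connective per vertex occurrence, takes size about $n^2/\log n$, which is four times the true value. Like (\ref{eq:old}), equation (\ref{eq:new}) is an analogue of the classical link between entropy and Kolmogorov complexity \cite{LV}. Here the analogy enters the proof: Theorem \ref{thm:coding} converts any binary code that can be decoded in small space into a sentence, at the optimal rate.

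As for techniques, the lower bound is a counting argument in the style of Riordan and Shannon \cite{RS42}. The plan of the upper bound, an efficiently stored code together with a negligible decoder, is Lupanov's principle of local coding \cite{Lup65}. Estimates of comparable precision for Boolean circuits and formulas have been developed by Lozhkin; see \cite{Loz22}. We simulate the decoder by the repeated squaring method of Savitch \cite{Sav70} and of Stockmeyer and Meyer \cite{SM73}, and we compress census classes by enumerative coding \cite{Cov73}. The main new ingredient is the storage formula of Section \ref{sec:storage}. It keeps the data in the choice of variables in its literals, and the data can be read back from a single positive occurrence of the formula. The latter is essential, because a second copy would double the leading constant.

\section{Preliminaries}

All logarithms are binary. Implied constants depend only on the vocabulary unless we say otherwise, and the parameters $n$ and $h$ are always assumed to be sufficiently large.

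Until Section \ref{sec:gmlu}, $\tau$ is a fixed finite relational vocabulary with positive arities. Its maximal arity is $m\geq2$, and $q$ of its symbols are $m$-ary. We write $\Mod$ for the set of $\tau$-models with domain $W=\{0,\dots,n-1\}$. Thus $|\Mod|=2^N$, where
\[N:=\sum_{R\in\tau}n^{ar(R)}=qn^m+\OO(n^{m-1}).\]

A \textbf{box} is a set $A_1\times\dots\times A_m\subseteq W^m$ in which every $A_j$ has two elements. We need the following classical result.

\begin{proposition}[Erd\H{o}s's box theorem \cite{Erd64}]\label{prop:box}
A subset of $W^m$ that contains no box has $\OO(n^{m-2^{1-m}})$ elements.
\end{proposition}

Our logical conventions are those of \cite{JKV23}. Formulas of $\FO[\tau]$ are built with $\land,\lor,\exists,\forall$ from \textbf{literals}, that is, from atoms $R(\overline x)$ and $x=y$ and their negations. The \textbf{size} of a formula is the total number of occurrences of literals, binary connectives and quantifiers. We write $\neg\varphi$ for the dual formula, which has the same size as $\varphi$. We use $\leftrightarrow$ as an abbreviation, and only between literals. A sentence \textbf{defines} $\MM\in\Mod$ if its models in $\Mod$ are exactly the isomorphic copies of $\MM$. The \textbf{description complexity} $C(\MM)$ is the least size of such a sentence, and $\langle C\rangle$ is its average over $\Mod$.

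The \textbf{Boltzmann entropy} of a nonempty set $P\subseteq\Mod$ is $H_B(P):=\log|P|$. Given an equivalence relation $\equiv$ on $\Mod$, give each class $P$ the probability $|P|/2^N$. We write $\langle H_B\rangle_\equiv$ for the expectation of $H_B$ and $H_S(\equiv)$ for the \textbf{Shannon entropy} of this distribution.

\begin{proposition}[{\cite[Proposition 2.3]{JKV23}}]\label{prop:sum}
$H_S(\equiv)+\langle H_B\rangle_\equiv=\log|\Mod|$.
\end{proposition}

Let $1\leq r\leq m$, and let $\overline a\in W^r$ be \textbf{injective}, meaning that its entries are distinct. The \textbf{exact type} of $\overline a$ in $\MM$ is the set of atoms $R(v_{i_1},\dots,v_{i_k})$, with $R\in\tau$ and $\{i_1,\dots,i_k\}=\{1,\dots,r\}$, that $\overline a$ satisfies. The \textbf{census} of $\MM$ records, for every $r$ and every exact type, how many injective $r$-tuples have that type. The models with a given census form a \textbf{census class}. Without a subscript, $\langle H_B\rangle$ refers to the partition into census classes. For a unary vocabulary this is the partition used in (\ref{eq:old}).

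Our bounds are expressed by the functions
\[\lambda(h):=\log h-2\log\log h\qquad\text{and}\qquad\Lambda(h):=\frac{2h}{m\,\lambda(h)}.\]
Changing $h$ by $\OO(h/\log h)$ changes $\Lambda(h)$ by $\OO(h/\log^2h)$. Also, $s=\Theta(h/\log h)$ implies $\log(s/\log s)=\lambda(h)+\OO(1)$, and therefore
\begin{equation}\label{eq:invert}
s=\Lambda(h)+\OO\Big(\frac h{\log^2h}\Big)\quad\Longrightarrow\quad h=\frac m2\,s\log\frac s{\log s}+\OO(s).
\end{equation}

\section{FO: Sharp description complexity for polyadic\\ vocabularies}

In this section we show that a sentence of size about $\Lambda(h)$ can hold $h$ bits of information about a model, and no more. Taking $h=N$ will give (\ref{eq:main}).

\subsection{Counting short sentences}

The count in \cite[Theorem 5.2]{JKV23} is over sentences with $n$ variables. We have to allow any number of variables, and to weigh their usefulness against the cost of quantifying them.

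\begin{lemma}\label{lem:count}
Let $1\leq s\leq\Lambda(h)$. Up to renaming of bound variables, the number of sentences of size at most $s$ is at most $2^{\frac m2s\lambda(h)+\OO(h/\log h)}$.
\end{lemma}
\begin{proof}
Write $\lambda=\lambda(h)$. We have $\lambda\geq\frac12\log h$ and $s\leq2h/\log h$. The \emph{skeleton} of a sentence is obtained by writing it in prefix notation and erasing all variables. It is a word of length at most $s$ over a fixed alphabet, so there are $2^{\OO(h/\log h)}$ skeletons.

Consider a skeleton with $L$ literals and $Q\geq1$ quantifiers. It has $L-1$ connectives, so $2L\leq s+1-Q$. The literals have at most $mL$ argument places, and the sentence is determined once we know which quantifier binds each place. This leaves at most $Q^{m(s+1-Q)/2}$ possibilities. It remains to show that
\[(s+1-Q)\log Q\leq s\lambda+\OO(h/\log h).\]
This is clear if $Q\leq2^\lambda=h/\log^2h$. Otherwise $Q=x2^\lambda$ with $x>1$, and
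\[(s+1-Q)(\lambda+\log x)\leq(s+1)\lambda-x2^\lambda\lambda+s\log x\leq s\lambda+\lambda+\frac h{\log h}\Big(2\log x-\frac x2\Big).\]
The last bracket is bounded from above by a constant.
\end{proof}

\begin{theorem}\label{thm:lower}
There is a constant $\kappa$ such that the following holds for all $h\geq n$. The models $\MM\in\Mod$ with
\[C(\MM)\leq\Lambda(h)-\kappa h/\log^2h-3n\]
form at most $2^hn^{-2n}$ isomorphism classes, and there are at most $2^hn^{-n}$ such models.
\end{theorem}
\begin{proof}
Let $s$ be the right-hand side; we may assume $s\geq1$. Since $m\geq2$ and $\lambda(h)\geq\frac23\log h\geq\frac23\log n$, we have
\[\frac m2\,s\lambda(h)\leq h-\frac{2\kappa h}{3\log h}-2n\log n.\]
For large $\kappa$, Lemma \ref{lem:count} therefore leaves at most $2^hn^{-2n}$ sentences. Each defines at most one isomorphism class, and a class has at most $n!\leq n^n$ members.
\end{proof}

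\subsection{Storing a string in a formula}\label{sec:storage}

For the upper bound we first work in an auxiliary language. Its variables range over $\{0,1\}$, and each variable has a \textbf{sort} in $\{1,\dots,m\}$. The sort is $1$ unless stated otherwise. An atom is either a variable or a \textbf{monomial} $[b_1,\dots,b_m]$, where $b_j$ is a variable of sort $j$. The monomial is true when all of $b_1,\dots,b_m$ are $1$. A \textbf{Boolean formula} is built from atoms and negated atoms with $\land,\lor,\exists,\forall$. Its \textbf{cost} is obtained by charging $1$ for each atom or negated atom, $1$ for each connective and $5$ for each quantifier. In Section \ref{sec:codes} the cost will become the size of an FO-formula.

Numbers and arrays are represented in binary by tuples of variables, and a quantifier on a tuple stands for a block of quantifiers. We use two standard constructions.

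\smallskip
\noindent\textbf{Circuits.} A predicate computed by a circuit with $g$ gates of fan-in at most two is expressed by a Boolean formula of cost $\OO(g)$. One quantifies the values of the gates existentially and states that they are correct \cite{Tse68}. In particular, a polynomial-time predicate of $(\log h)^{\OO(1)}$ bits has cost $(\log h)^{\OO(1)}$.

\smallskip
\noindent\textbf{Selectors.} Given formulas $\psi_0,\dots,\psi_{K-1}$, there is a formula $\Sel(t;\psi_0,\dots,\psi_{K-1})$ that is equivalent to $\psi_t$ whenever $t<K$. If one index remains, take the corresponding formula. Otherwise choose a bit $b$ of $t$ that splits the remaining indices into two nonempty parts, and take $(\neg b\land S_0)\lor(b\land S_1)$, where $S_0$ and $S_1$ are the selectors of the parts. The cost is $5(K-1)$ plus the sum of the costs of the $\psi_i$.

\smallskip
Now fix an integer $h$. Let $B$ be the least odd integer with $B\geq\log h$, and put
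\[\ell:=\lfloor\lambda(h)\rfloor,\qquad V:=2^\ell+B,\qquad\beta:=mB\ell.\]
View a string of $\beta$ bits as an array of numbers $d_{j,k}\in\{0,\dots,2^\ell-1\}$, where $1\leq j\leq m$ and $1\leq k\leq B$. The \textbf{key} of the string is the array $u$ in which $u_{j,k}$ is the element of rank $d_{j,k}$, counting from zero, in
\[\{0,\dots,V-1\}\setminus\{u_{j,1},\dots,u_{j,k-1}\}.\]
Thus no row of a key has a repeated entry. Since $d_{j,k}=u_{j,k}-|\{k'<k\mid u_{j,k'}<u_{j,k}\}|$, one can recognize keys and recover their strings in polynomial time.

For each $j$, take variables $y_{j,0},\dots,y_{j,V-1}$ of sort $j$. Column $k$ of a key $u$ determines the monomial $\mu^u_k:=[y_{1,u_{1,k}},\dots,y_{m,u_{m,k}}]$. We define
\[G(\mu_1,\dots,\mu_B):=\mu_1\lor\big(\neg\mu_2\land(\mu_3\lor\cdots(\neg\mu_{B-1}\land\mu_B)\cdots)\big)\]
and $F_u(\overline y):=G(\mu^u_1,\dots,\mu^u_B)$. The cost of $F_u$ is $2B-1$.

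\begin{lemma}\label{lem:antichain}
If $u$ and $u'$ are keys and $F_u$ implies $F_{u'}$, then $u=u'$.
\end{lemma}
\begin{proof}
Given an assignment to $\overline y$, let the \emph{index} of a key be the number of its first true monomial, or $B+1$ if there is none. Then $F_u$ is true iff the index of $u$ is odd.

Suppose that $u\neq u'$. Let $k$ be the first column where they differ, say $u_{j,k}\neq u'_{j,k}$. Assign $0$ to the variables in the common monomials $\mu^u_1,\dots,\mu^u_{k-1}$ and to $y_{j,u'_{j,k}}$, and assign $1$ to all other variables. As rows have no repetitions, the index of $u$ is $k$ and the index of $u'$ is $k+1$. Symmetrically, there is an assignment giving $u$ the index $k+1$ and $u'$ the index $k$. One of these two assignments makes $F_u$ true and $F_{u'}$ false.
\end{proof}

A stored key can therefore be read by guessing it and checking a single implication. This gives the central lemma of the paper.

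\begin{lemma}\label{lem:storage}
For every string $w=w_0\dots w_{h-1}$ of bits there is a Boolean formula $\mathrm{Bit}_w(i,b)$ of cost at most $\Lambda(h)+\OO(h/\log^2h)$ which, for $i<h$, is true iff $w_i=b$.
\end{lemma}
\begin{proof}
Pad $w$ with zeros and cut it into $K:=\lceil h/\beta\rceil$ strings of $\beta$ bits. Let $u^0,\dots,u^{K-1}$ be their keys.

We first evaluate $F_u$ when the key $u$ is itself given by a tuple of $\OO(\log^2h)$ variables. Take variables $e_{j,k}$ of sort $j$, and let $\nu_k:=[e_{1,k},\dots,e_{m,k}]$. Let $\mathrm{In}_j(u,\overline e,r,g)$ express the polynomial-time condition that $(r,g)=(u_{j,k},e_{j,k})$ for some $k$. Define
\begin{align*}
\mathrm{Copy}_j&:=\forall r\,\forall g\,\big(\neg\mathrm{In}_j(u,\overline e,r,g)\lor\Sel(r;\,y_{j,0}\leftrightarrow g,\dots,y_{j,V-1}\leftrightarrow g)\big),\\
\mathrm{Eval}(u,\overline y)&:=\exists\overline e\,\big(G(\nu_1,\dots,\nu_B)\land\mathrm{Copy}_1\land\dots\land\mathrm{Copy}_m\big).
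\end{align*}
If $u$ is a key, then $\mathrm{Copy}_j$ says that $e_{j,k}=y_{j,u_{j,k}}$ for all $k$. Hence $\mathrm{Eval}(u,\overline y)$ is equivalent to $F_u(\overline y)$. Next define
\[\mathrm{Stored}(t,u):=\forall\overline y\,\big(\neg\mathrm{Eval}(u,\overline y)\lor\Sel(t;F_{u^0},\dots,F_{u^{K-1}})\big).\]
If $t<K$ and $u$ is a key, this says that $F_u$ implies $F_{u^t}$. By Lemma \ref{lem:antichain} it holds iff $u=u^t$.

Finally, let $\mathrm{Read}(i,b,t,u)$ express the polynomial-time condition that $t=\lfloor i/\beta\rfloor$, that $u$ is a key, and that the string of $u$ has the bit $b$ in position $i\bmod\beta$. Then
\[\mathrm{Bit}_w(i,b):=\exists t\,\exists u\,\big(\mathrm{Read}(i,b,t,u)\land\mathrm{Stored}(t,u)\big)\]
has the required meaning.

The selector in $\mathrm{Stored}$ costs $K(2B-1)+5(K-1)\leq2KB+4K$. Everything else, including the quantifiers on $\overline y$, costs $\OO(V)+(\log h)^{\OO(1)}$. Both $K$ and $V$ are $\OO(h/\log^2h)$, and
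\[2KB\leq\frac{2h}{m\ell}+2B=\Lambda(h)+\OO(h/\log^2h).\qedhere\]
\end{proof}

\subsection{From codes to defining sentences}\label{sec:codes}

To pass to FO, we must express a monomial by a single literal. A \textbf{switch} in a model $\MM$ consists of a literal $\alpha(v_1,\dots,v_m)$ and elements $a_j^0,a_j^1$, for $1\leq j\leq m$, such that for all $\varepsilon\in\{0,1\}^m$,
\begin{equation}\label{eq:switch}
\MM\vDash\alpha(a_1^{\varepsilon_1},\dots,a_m^{\varepsilon_m})\iff\varepsilon=(1,\dots,1).
\end{equation}
This forces $a_j^0\neq a_j^1$. If $m=2$, then every model with at least three elements has a switch: take the literal $v_1=v_2$ with $a_1^1=a_2^1=0$, $a_1^0=1$ and $a_2^0=2$.

A \textbf{decoder} is a deterministic Turing machine $D$ with one work tape and a two-way read-only input tape with end markers. A \textbf{query} consists of $n$, a symbol $R\in\tau$ and a tuple $\overline a\in W^{ar(R)}$, the numbers being written in binary fields of equal width. A binary string $w$ is a \textbf{$D$-code} of $\MM\in\Mod$ if the following holds for every query. Started with $w$ on the input tape and the query on the work tape, $D$ halts, uses at most $\sqrt n$ work cells, and accepts iff $\overline a\in R^\MM$.

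\begin{theorem}\label{thm:coding}
Let $D$ be a decoder and let $h\geq n$. If $\MM\in\Mod$ has a switch and a $D$-code of length at most $h$, then
\[C(\MM)\leq\Lambda(h)+\OO(h/\log^2h+n),\]
where the implied constant depends only on $\tau$ and $D$.
\end{theorem}
\begin{proof}
We may assume that $h$ is an integer. Let $w$ be the code, and let $\mathrm{Bit}$ be the formula given by Lemma \ref{lem:storage} for $w$ padded to length $h$.

\smallskip
\noindent\textbf{Simulating the decoder.} A configuration of $D$ consists of the state, the position of the input head in binary, and the work tape with its head marked. We represent it by $\sigma=\OO(\sqrt n+\log h)$ bits. A halting configuration counts as its own successor. Let $\mathrm{Next}(c,c',i,b)$ say that the input head of $c$ scans position $i$ and that $c'$ is the successor of $c$ if the bit in that position is $b$. When the head is on an end marker, we require $i=0$ and ignore $b$. This predicate depends on $w$ only through its length, and it has a circuit with $\OO(\sigma^2)$ gates. Define
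\begin{align*}
\mathrm{Run}_0(c,c')&:=\exists i\,\exists b\,\big(\mathrm{Next}(c,c',i,b)\land\mathrm{Bit}(i,b)\big),\\
\mathrm{Run}_{k+1}(c,c')&:=\exists c''\,\forall d\,\forall d'\,\Big(\big((d,d')\neq(c,c'')\land(d,d')\neq(c'',c')\big)\lor\mathrm{Run}_k(d,d')\Big).
\end{align*}
By induction on $k$, if $c$ occurs in the computation on some query, then $\mathrm{Run}_k(c,c')$ holds iff $c'$ is the configuration $2^k$ steps later. Each level of the recursion adds $\OO(\sigma)$ to the cost, and each of these computations halts within $2^\sigma$ steps.

List $\tau$ as $R_0,\dots,R_{p-1}$, with repetitions so that $p$ is a power of two. From an $m$-tuple of arguments, $R_\rho$ uses the first $ar(R_\rho)$. Let $\mathrm{Ends}(\rho,\overline i,b,c,c')$ say that $c$ is the initial configuration for the query $(n,R_\rho,\overline i)$, and that $b=1$ iff $c'$ is accepting. This too has a circuit with $\OO(\sigma^2)$ gates. For $\overline i\in W^m$, the formula
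\[\mathrm{Out}(\rho,\overline i,b):=\exists c\,\exists c'\,\big(\mathrm{Ends}(\rho,\overline i,b,c,c')\land\mathrm{Run}_\sigma(c,c')\big)\]
holds iff $b$ is the truth value of $R_\rho(\overline i)$ in $\MM$. It contains one copy of $\mathrm{Bit}$, and the rest of it costs $\OO(\sigma^2)=\OO(n+\log^2h)$.

\smallskip
\noindent\textbf{Translating into FO.} Take FO-variables $x_0,\dots,x_{n-1}$, where $x_a$ is meant to name the element $a$. Let $\alpha$ and the $a_j^\varepsilon$ form a switch in $\MM$, and write $x_j^\varepsilon$ for the variable that names $a_j^\varepsilon$. Let $\mathrm{Switch}$ be the conjunction of the $2^m$ literals stating (\ref{eq:switch}) for these variables. We regard each Boolean variable as a new FO-variable, and for $b$ of sort $j$ we translate
\begin{align*}
b&\ \mapsto\ b=x_j^1, & \exists b\,\psi&\ \mapsto\ \exists b\,\big((b=x_j^0\lor b=x_j^1)\land\psi\big),\\
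[b_1,\dots,b_m]&\ \mapsto\ \alpha(b_1,\dots,b_m), & \forall b\,\psi&\ \mapsto\ \forall b\,\big((b\neq x_j^0\land b\neq x_j^1)\lor\psi\big).
\end{align*}
Negated atoms become the opposite literals. The size of the translation equals the cost of the original formula. In any model and under any assignment satisfying $\mathrm{Switch}$, the translation preserves truth, with the values of $x_j^0$ and $x_j^1$ serving as $0$ and $1$ for sort $j$. The same applies to formulas that also contain ordinary FO-literals and FO-quantifiers, which have cost $1$ and are left unchanged.

\smallskip
\noindent\textbf{The sentence.} In the following formulas, $z$, $\overline z$ and the $v_k$ are FO-variables, while $\rho$, $\overline i$ and $b$ are Boolean:
\begin{align*}
\mathrm{Enum}&:=\Big(\forall z\bigvee_{a\in W}z=x_a\Big)\land\Big(\forall v_1\dots\forall v_{n-1}\exists z\bigwedge_{k=1}^{n-1}z\neq v_k\Big),\\
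\mathrm{Name}(z,i)&:=(i<n)\land\Sel(i;\,z=x_0,\dots,z=x_{n-1}),\\
\mathrm{Diag}&:=\forall\overline z\,\forall\rho\,\exists\overline i\,\exists b\,\Big(\bigwedge_{j=1}^m\mathrm{Name}(z_j,i_j)\land\mathrm{Out}(\rho,\overline i,b)\\
&\hspace{9em}\land\Sel\big(\rho;\,R_0(\overline z)\leftrightarrow b,\dots,R_{p-1}(\overline z)\leftrightarrow b\big)\Big).
\end{align*}
The second conjunct of $\mathrm{Enum}$ states in linear size that there are at least $n$ elements; this device is from \cite{JKV25}. Let $\Phi$ be the translation of
\[\exists x_0\dots\exists x_{n-1}\,(\mathrm{Enum}\land\mathrm{Switch}\land\mathrm{Diag}).\]

Let $\NN$ be any $\tau$-model, and assign a value $f(a)$ to each $x_a$. Then $\mathrm{Enum}$ holds iff $f$ is a bijection from $W$ onto the domain of $\NN$. If $\mathrm{Enum}$ and $\mathrm{Switch}$ both hold, then $\mathrm{Diag}$ says exactly that $f$ is an isomorphism from $\MM$ to $\NN$. Every isomorphism satisfies $\mathrm{Enum}$ and $\mathrm{Switch}$. Hence $\NN\vDash\Phi$ iff $\NN\cong\MM$. The sentence $\Phi$ consists of one copy of $\mathrm{Out}$ and further parts of total size $\OO(n)$, which gives the bound.
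\end{proof}

\subsection{Expected and maximal description complexity}

For $m\geq3$ a model need not have a switch. Such models turn out to be much easier to define.

\begin{lemma}\label{lem:noswitch}
If $\MM\in\Mod$ has no switch, then $C(\MM)=\OO(n^{m-2^{1-m}})$.
\end{lemma}
\begin{proof}
For $A\subseteq W^r$, let $\theta_A(v_1,\dots,v_r):=\bigvee_{\overline a\in A}\bigwedge_jv_j=x_{a_j}$, read as $v_1\neq v_1$ if $A$ is empty. When each $x_a$ names $a$, this formula defines $A$, and its size is $\OO(|A|+1)$. We construct a formula $\delta_R$ that defines $R^\MM$ in this sense, using equality only. If $ar(R)<m$, we take $\theta_{R^\MM}$, of size $\OO(n^{m-1})$.

Let $ar(R)=m$, and let $A$ be a maximal subset of $R^\MM$ containing no box. Put
\[\delta_R(z_1^1,\dots,z_m^1):=\exists z_1^0\dots\exists z_m^0\bigwedge_{\varepsilon\neq(1,\dots,1)}\theta_A(z_1^{\varepsilon_1},\dots,z_m^{\varepsilon_m}).\]
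A tuple in $A$ satisfies $\delta_R$, with $z_j^0=z_j^1$ for all $j$. A tuple in $R^\MM\setminus A$ satisfies it by the maximality of $A$. Conversely, suppose that a tuple satisfies $\delta_R$. If $z_j^0=z_j^1$ for some $j$, then the tuple is in $A$. Otherwise it belongs to a box whose other tuples all lie in $R^\MM$. It must then lie in $R^\MM$ too, since otherwise the box and the literal $\neg R(v_1,\dots,v_m)$ would form a switch.

By Proposition \ref{prop:box}, $\delta_R$ has size $\OO(n^{m-2^{1-m}})$. The model $\MM$ is defined by
\[\exists x_0\dots\exists x_{n-1}\Big(\mathrm{Enum}\land\bigwedge_{R\in\tau}\forall\overline z\,\big((R(\overline z)\land\delta_R(\overline z))\lor(\neg R(\overline z)\land\neg\delta_R(\overline z))\big)\Big).\qedhere\]
\end{proof}

We can now prove the first main result. It is equivalent to (\ref{eq:main}), because $\lambda(N)=m\log n-2\log\log n+\OO(1)$.

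\begin{theorem}\label{thm:main}
Every $\MM\in\Mod$ satisfies $C(\MM)\leq\Lambda(N)+\OO(N/\log^2N)$. All but a fraction $n^{-n}$ of the models, and all but a fraction $n^{-n}$ of the isomorphism classes, satisfy $C(\MM)\geq\Lambda(N)-\OO(N/\log^2N)$. Consequently,
\[\langle C\rangle=\Lambda(N)+\OO\Big(\frac N{\log^2N}\Big)\sim\frac{2q}{m^2}\cdot\frac{n^m}{\log n}.\]
\end{theorem}
\begin{proof}
The truth tables of the relations of $\MM$ together form a string of length $N$, in which a fixed decoder can look up the answer to a query in space $\OO(\log n)$. The upper bound thus follows from Theorem \ref{thm:coding} if $\MM$ has a switch, and from Lemma \ref{lem:noswitch} otherwise. The lower bound is Theorem \ref{thm:lower} with $h=N$, as there are $2^N$ models and at least $2^Nn^{-n}$ isomorphism classes. In both bounds we use $n=\OO(N/\log^2N)$.
\end{proof}

\begin{remark}
The large number of variables cannot be avoided. Fix $0<\gamma<m$. With a stock of $n^\gamma$ variables, a skeleton in the proof of Lemma \ref{lem:count} can be filled in at most $n^{\gamma(mL+Q)}\leq n^{\gamma m(s+1)/2}$ ways. Almost all models then require size at least $(2-o(1))N/(\gamma m\log n)$, which is $m/\gamma$ times the optimum. In particular, sentences with $n$ variables lose a factor of at least $m-o(1)$.
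\end{remark}

\begin{remark}
Our sentences define $\MM$ among all $\tau$-models, of any cardinality. Also, Lemma \ref{lem:count} remains valid if FO is given the counting quantifiers $\exists^{\geq d}$ and their duals, each adding $d\geq1$ to the size as in GMLU: such a quantifier is written with $d$ letters in the skeleton. Theorem \ref{thm:main} and the results of the next section therefore hold unchanged in both of these variants.
\end{remark}

\section{FO: Boltzmann entropy determines typical\\ description complexity}

We now show that the description complexity of a typical member of a census class can be read off from the entropy of the class. The first ingredient is a code of nearly optimal length. Its construction is routine and is given in Appendix \ref{app:code}.

\begin{lemma}\label{lem:code}
There is a decoder $D$ such that every member of every census class $P\subseteq\Mod$ has a $D$-code of length at most $H_B(P)+\OO(H_B(P)/\log n+\log n)$.
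\end{lemma}

The second ingredient is a switch. Call a census class \textbf{nondegenerate} if $m=2$, or if in its models some $m$-ary relation holds for some but not all injective $m$-tuples. The number of injective tuples in a relation is determined by the census, so this is a property of the class.

\begin{lemma}\label{lem:switch}
A uniformly random member of a nondegenerate census class has a switch with probability at least $1-2^{-\Omega(n)}$.
\end{lemma}
\begin{proof}
We may assume $m\geq3$. Choose a literal $\alpha$ of the form $R(v_1,\dots,v_m)$ or $\neg R(v_1,\dots,v_m)$ that holds for exactly $t$ injective tuples, where $1\leq t\leq\frac12m!\binom nm$. Let $E$ be the event that there is no switch. Summing over injective $m$-tuples $\overline a$, we have
\[t\Pr[E]=\sum_{\overline a}\Pr[E\mid\alpha(\overline a)]\Pr[\alpha(\overline a)]\qquad\text{and}\qquad t=\sum_{\overline a}\Pr[\alpha(\overline a)].\]
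It thus suffices to bound $\Pr[E\mid\alpha(\overline a)]$ for each $\overline a$.

Choose $J:=\lfloor n/m\rfloor-1$ injective $m$-tuples that share no entries with each other or with $\overline a$. Each of them spans a box together with $\overline a$. The $J(2^m-1)+1$ tuples in these boxes are injective and have pairwise different underlying sets. We expose their exact types one at a time, first that of $\overline a$ and then the rest box by box.

At any stage, call an injective $m$-tuple \emph{fresh} if its underlying set is not that of an exposed tuple. Exchanging the exact types of two fresh tuples with different underlying sets is an involution on models that preserves the census and all exposed types. So these two tuples satisfy $\alpha$ with the same conditional probability. By comparison with a third tuple, the same is true of fresh tuples with equal underlying sets. There are $m!\binom nm-\OO(n)$ fresh tuples, and at most $t$ of them satisfy $\alpha$. Hence the common probability is at most $2/3$.

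Whatever happened in the earlier boxes, the $2^m-1$ new tuples of the next box therefore all fail $\alpha$ with probability at least $3^{-2^m}$. In that case the box gives a switch. Thus $\Pr[E\mid\alpha(\overline a)]\leq(1-3^{-2^m})^J=2^{-\Omega(n)}$.
\end{proof}

\begin{theorem}\label{thm:census}
Let $P\subseteq\Mod$ be a nondegenerate census class with $h:=H_B(P)\geq n$. All but a fraction $2^{-\Omega(n)}$ of the models $\MM\in P$ satisfy
\[C(\MM)=\Lambda(h)+\OO(h/\log^2h+n).\]
For these models, $C(\MM)\sim2h/(m\log h)$ whenever $h/(n\log n)\to\infty$. If $h\geq n\log^2n$, then
\[H_B(P)=\frac m2\,C(\MM)\log\frac{C(\MM)}{\log C(\MM)}+\OO(C(\MM)).\]
\end{theorem}
\begin{proof}
Since $|P|=2^h$, the lower bound follows from Theorem \ref{thm:lower}. As $n\leq h\leq N$, we have $\log h=\Theta(\log n)$, so Lemma \ref{lem:code} gives codes of length at most $h+\OO(h/\log h)$. The upper bound now follows from Lemma \ref{lem:switch} and Theorem \ref{thm:coding}. If $h/(n\log n)\to\infty$, then $n=o(\Lambda(h))$. If $h\geq n\log^2n$, then $n=\OO(h/\log^2h)$ and (\ref{eq:invert}) applies.
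\end{proof}

\begin{example}
The simple graphs on $W$ with $e$ edges form a census class of entropy $\log\binom{n(n-1)/2}e$. If $e=\lfloor n^\gamma\rfloor$ for a fixed $1<\gamma<2$, this entropy is asymptotically $(2-\gamma)e\log n$. Almost all such graphs therefore have description complexity asymptotic to $\frac{2-\gamma}\gamma\,e$. For graphs with any number of edges, Theorems \ref{thm:lower} and \ref{thm:coding} apply with $h=\binom n2$. They show that almost all graphs have description complexity
\[\frac{n^2}{4\,(\log n-\log\log n+\OO(1))}.\]
\end{example}

It remains to derive the relation (\ref{eq:new}) between the expected values.

\begin{corollary}\label{cor:entropy}
We have
\[\langle H_B\rangle=\frac m2\,\langle C\rangle\log\frac{\langle C\rangle}{\log\langle C\rangle}+\OO(\langle C\rangle)\sim\frac{m^2}2\,\langle C\rangle\log n.\]
The same holds with $\langle H_B\rangle$ replaced by the Shannon entropy $H_S(\cong)$ of the partition into isomorphism classes.
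\end{corollary}
\begin{proof}
There are $n^{\OO(1)}$ census classes, so their distribution has Shannon entropy $\OO(\log n)$. By Proposition \ref{prop:sum}, $\langle H_B\rangle=N-\OO(\log n)$. An isomorphism class has at most $n!$ members, so the same proposition gives $H_S(\cong)=N-\OO(n\log n)$. Both error terms are $\OO(\langle C\rangle)$. Now apply Theorem \ref{thm:main} and (\ref{eq:invert}) with $h=N$.
\end{proof}

This is consistent with the negative result \cite[Proposition 5.4]{JKV23}, which concerns the much smaller quantity $\langle H_B\rangle_{\cong}$.

\section{GMLU: Lower-order terms for unary vocabularies}\label{sec:gmlu}

Now let $\tau$ be a nonempty unary vocabulary, and let $\ell=2^{|\tau|}$. Let $n_1,\dots,n_\ell$ be the numbers of points realizing the different $1$-types in $\MM\in\Mod$. The only fact about GMLU that we need is the following, which is Theorem 4.3 of \cite{JKV23} combined with the upper bounds preceding it:
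\begin{equation}\label{eq:gmlu}
C_{\gmlu}(\MM)=\min\big(n,\,2(n-\max_in_i)\big)+\OO(1).
\end{equation}

\begin{proposition}
If $|\tau|\geq2$, then
\[\langle H_B\rangle=|\tau|\langle C_{\gmlu}\rangle-\frac{2^{|\tau|}-1}2\log n+\OO(1).\]
If $|\tau|=1$, then $\langle H_B\rangle=\langle C_{\gmlu}\rangle+\sqrt{2n/\pi}-\frac12\log n+\OO(1)$.
\end{proposition}
\begin{proof}
Let $H$ be the Shannon entropy of the multinomial vector $(n_1,\dots,n_\ell)$. The most likely values of this vector have entries differing by at most one, and by Stirling's formula their probability is $\OO(n^{-(\ell-1)/2})$. Hence $H\geq\frac{\ell-1}2\log n-\OO(1)$. An integer random variable of variance $v$ has entropy at most $\frac12\log(2\pi e(v+\frac1{12}))$ \cite{CT}. Applying this to $n_1,\dots,n_{\ell-1}$, which determine the vector and have variance at most $n$, gives the matching upper bound. By Proposition \ref{prop:sum}, which holds for any vocabulary,
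\[\langle H_B\rangle=|\tau|n-\frac{\ell-1}2\log n+\OO(1).\]

If $\ell\geq4$, then by Chebyshev's inequality $\max_in_i>n/2$ has probability $\OO(1/n)$, so (\ref{eq:gmlu}) gives $\langle C_{\gmlu}\rangle=n+\OO(1)$. If $\ell=2$, then (\ref{eq:gmlu}) reads $C_{\gmlu}(\MM)=n-|n_1-n_2|+\OO(1)$. The expectation of $|n_1-n_2|$ is $n2^{1-n}\binom{n-1}{\lfloor(n-1)/2\rfloor}=\sqrt{2n/\pi}+\OO(1)$. Both claims follow.
\end{proof}

\appendix

\section{Appendix: Proof of Lemma \ref{lem:code}}\label{app:code}

We first describe a census class $P$ in terms of words. For $1\leq r\leq m$, let $\omega_r$ be the word of length $\binom nr$ that lists the exact types of the increasing $r$-tuples in lexicographic order. Every atomic fact belongs to exactly one increasing tuple, namely the one enumerating the elements it mentions. Hence models correspond bijectively to sequences $(\omega_1,\dots,\omega_m)$ of such words.

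Permuting the variables $v_1,\dots,v_r$ partitions the exact types of $r$-tuples into orbits $T_{r,1},T_{r,2},\dots$. If $\omega_r$ has $e_{r,j}$ letters from $T_{r,j}$, then each type in $T_{r,j}$ is realized by exactly $e_{r,j}\,r!/|T_{r,j}|$ injective tuples. Fixing the census is therefore the same as fixing the numbers $e_{r,j}$.

Put $M_{r,j}:=\binom nr-\sum_{i<j}e_{r,i}$. A member of $P$ is specified by two objects for each pair $(r,j)$. The first is the set of positions that carry a letter from $T_{r,j}$, viewed as a subset of the $M_{r,j}$ positions not used by earlier orbits. The second is the word over $T_{r,j}$ in these positions. Thus
\begin{equation}\label{eq:classsize}
H_B(P)=\sum_{r,j}\Big(\log\binom{M_{r,j}}{e_{r,j}}+e_{r,j}\log|T_{r,j}|\Big).
\end{equation}
We encode these boundedly many objects one after another. Let $k:=\lceil\log n\rceil^2$.

\smallskip
\noindent\textbf{Subsets.} Let $A$ be a set of $e$ out of $M\leq n^m$ positions. Spending one bit to indicate complementation, we may assume $e\leq M/2$, so that $e\leq\log\binom Me$. Cut the positions into at most $e/k+1$ intervals, the $i$th having length $M_i$ and containing $e_i\leq k$ members of $A$. We write down the number of intervals. For each interval we then write $M_i$ and $e_i$, followed by the lexicographic rank of its part of $A$ among its subsets of size $e_i$. The rank takes $\lceil\log\binom{M_i}{e_i}\rceil$ bits, and the other numbers take fixed fields of $\OO(\log n)$ bits. Since $\prod_i\binom{M_i}{e_i}\leq\binom Me$, the total length is at most
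\[\log\binom Me+\OO\Big(\Big(\frac ek+1\Big)\log n\Big)\leq\Big(1+\OO\Big(\frac1{\log n}\Big)\Big)\log\binom Me+\OO(\log n).\]
By running through the subsets of size $e_i$ in lexicographic order, a machine can compute the length of a rank field and decode it in space $\OO(k\log n)=\OO(\log^3n)$. It can therefore scan the code and test membership in $A$ within this space.

\smallskip
\noindent\textbf{Words.} A word of length $e$ over an orbit $T$ needs no code if $|T|=1$. Otherwise we write down $e$, cut the word into pieces of $k$ letters, the last possibly shorter, and write each piece as a binary number. This takes at most $e\log|T|+e/k+\OO(\log n)\leq(1+1/k)\,e\log|T|+\OO(\log n)$ bits. Any letter can be recovered in space $\OO(k)$.

\smallskip
By (\ref{eq:classsize}), the whole code has length at most $H_B(P)+\OO(H_B(P)/\log n+\log n)$. Given a query $(n,R,\overline a)$, the decoder sorts the $r$ distinct entries of $\overline a$ and computes the position of the resulting tuple in $\omega_r$. It tests whether this position belongs to the subset for $T_{r,1}$, and by repeated tests it counts the members of that subset in earlier positions. This gives either the place of the letter in the word over $T_{r,1}$, or its place among the remaining positions. In the latter case the decoder continues with $T_{r,2}$, and so on. The letter found is an exact type, which determines whether $R(\overline a)$ holds. The decoder does not depend on $P$, and it uses $\OO(\log^3n)\leq\sqrt n$ work cells. \qed

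\end{document}
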